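# Finite index rigidity and covolume rigidity of relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A group is *finite index rigid* if isomorphic finite index subgroups have equal index. An infinite finitely generated group is *NRH* if it is not hyperbolic relative to any collection of proper subgroups.

**Standing assumption.** $G$ is finitely generated, not virtually cyclic, and hyperbolic relative to a finite, possibly empty, collection $\mathcal P$ of infinite proper subgroups. A subgroup is *parabolic* if it is conjugate into a member of $\mathcal P$.

### Previous results

Lazarovich [L] proved that non-elementary hyperbolic groups are finite index rigid. Lazarovich, Rahamim and Sisto [LRS, Theorem 1.1] proved that $G$ is finite index rigid under three hypotheses:

1. $G$ is torsion-free;
2. each $P\in\mathcal P$ is of type F;
3. each $P\in\mathcal P$ is NRH.

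Under hypotheses 1 and 2 they also treat isomorphisms preserving the peripheral structure (Theorem 1.5), and prove a linear complexity bound for one-ended $G$ (Theorem 1.4).

Groups with infinitely many ends are finite index rigid [Sy]. Index rigidity for measure couplings is known for groups with a finite nonzero $\ell^2$-Betti number [Ga], and for integrable couplings of real hyperbolic lattices [BFS]. These are the strongest results I know; I could not search the literature.

### New results

Call $G$ *covolume rigid* if every uniform measure self-coupling of $G$ has index $1$ (see §2). By Examples 2.1 and 2.2, this implies that:

- $G$ is finite index rigid;
- in any locally compact second countable group, all cocompact lattices isomorphic to $G$ have the same covolume.

**Theorem A.** *If every $P\in\mathcal P$ is NRH, then $G$ is covolume rigid. In particular, $G$ is finite index rigid.*

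This removes hypotheses 1 and 2 and strengthens the conclusion. For a new example, amalgamate $P=(\mathbb Z/2)\wr\mathbb Z$ with a closed hyperbolic surface group along a maximal cyclic subgroup of the latter. The result is one-ended and hyperbolic relative to $P$ [D], but is neither finitely presented nor virtually torsion-free.

**Theorem B.** *For arbitrary $\mathcal P$, every relatively integrable self-coupling of $G$ has index $1$. In particular:*

1. *If $\phi:H\to H'$ is an isomorphism of finite index subgroups, and $\phi^{\pm1}$ send parabolic subgroups to parabolic subgroups, then $[G:H]=[G:H']$.*
2. *Every integrable self-coupling of a non-elementary hyperbolic group has index $1$.*

Part 2 strengthens the rigidity theorem of [L] even for hyperbolic groups. The next theorem replaces NRH by a cohomological condition.

**Theorem C.** *Suppose that, for some $k\ge2$, $G$ is of type $F_k$ and the restriction map*
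$$H^k(G;\mathbb QG)\to\prod_{P\in\mathcal P}H^k(P;\mathbb QG)$$
*is not injective. Then $G$ is covolume rigid.*

This applies if $G$ is of type F and $k=\operatorname{cd}_{\mathbb Q}G\geq2$ exceeds every $\operatorname{cd}_{\mathbb Q}P$. Infinite index subgroups of Poincaré duality groups have smaller cohomological dimension [St]. So it applies, whatever $\mathcal P$ is, when $G$ is the fundamental group of a closed aspherical manifold.

**Theorem D.** *If $G$ is one-ended, there is $\alpha>0$ with the following property. Let $H\le G$ have finite index and act on a countable $\mathbb Q$-acyclic simplicial complex $K$. Suppose that vertex stabilizers are trivial or parabolic, and that every parabolic subgroup of $H$ fixes a vertex. Then $K$ has at least $\alpha[G:H]$ orbits of triangles.*

Coning off the peripheral subcomplexes in the universal cover of a relative classifying space recovers [LRS, Theorem 1.4].

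I do not settle whether NRH can be deleted from Theorem A altogether. In §7 I show that relative hyperbolicity cannot be replaced by acylindrical hyperbolicity, even for groups of type F.

### Method and credit

Playing compactly supported cohomology against a count of triangles is the strategy of [L, LRS]. The main new step is the collapsing argument of Proposition 4.3. It replaces their bicombings and weighted patterns, and needs no classifying spaces for the peripheral subgroups.

Lemma 3.1 is a standard kind of statement (Bowditch, Dahmani, Osin). Lemma 3.3 is in the spirit of the straightenings of Mineyev and Mineyev–Yaman. The use of integrable chain maps is inspired by [BFS].

## 2. Couplings

Fix a word metric $d_G$, and set
$$V=G\sqcup\bigsqcup_{P\in\mathcal P}G/P.$$
This is the vertex set of the coned-off Cayley graph, and we give it the graph metric.

A *coupling* of countable groups $G,G'$ is a nonzero standard $\sigma$-finite measure space $(\Omega,\mu)$ with commuting measure-preserving actions of $G$ and $G'$. These must have fundamental domains of finite measure, denoted $D$ and $D'$ respectively. The *index* is
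$$\operatorname{ind}\Omega=\mu(D')/\mu(D).$$
We discard invariant null sets freely.

Let $S$ be a countable $G$-set and $S'$ a countable $G'$-set. A *family* $S\to S'$ consists of maps $u_\omega:S\to S'$, measurable in $\omega\in\Omega$, such that
$$u_{gg'\omega}(gs)=g'u_\omega(s).$$
If $S'$ has an invariant metric, the family is *integrable* if $\int_{D'}d(u_\omega a,u_\omega b)\,d\mu<\infty$ for all $a,b\in S$. Families $S'\to S$ are defined symmetrically.

In a *self-coupling*, $G'$ is a second copy of $G$, with its own copy $V'$ of $V$. A self-coupling is:

- *uniform* if there are families $G\to G'$ and $G'\to G$ of quasi-isometries with constants independent of $\omega$;
- *integrable* if there are integrable families $G\to G'$ and $G'\to G$;
- *relatively integrable* if there are integrable families $V\to V'$ and $V'\to V$.

The usual definitions of the first two notions give such families: put $u_\omega(g)=g'$ when $\omega\in gg'D'$.

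**Example 2.1.** Let $\phi:H\to H'$ be an isomorphism between finite index subgroups of $G$ and $G'$, with graph $\Lambda$. With counting measure, $(G\times G')/\Lambda$ is a coupling of index $[G:H]/[G':H']$.

Every $\phi$-equivariant map $u:S\to S'$ gives a family $u_{(g,g')\Lambda}=g'ug^{-1}$. It is integrable because $D'$ is finite. A $\phi$-equivariant map $G\to G'$ is a quasi-isometry, so the coupling is uniform.

**Example 2.2.** Let $G,G'$ be isomorphic finitely generated cocompact lattices in a locally compact second countable group $\mathbf G$. Haar measure and the action $\omega\mapsto g\omega g'^{-1}$ make $\mathbf G$ a coupling whose index is the ratio of the covolumes.

Choose $D$ relatively compact, and put $f_\omega(g')=g$ when $\omega g'\in gD$. This map is the composite of the inclusion $G'\to\mathbf G$, a left translation, and a fixed quasi-inverse of the inclusion $G\to\mathbf G$. So the $f_\omega$ are uniform quasi-isometries. By symmetry, the coupling is uniform.

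**Lemma 2.3.** *If the indices of the uniform self-couplings of $G$ are bounded above, they all equal $1$. The same holds for relatively integrable self-couplings.*

*Proof.* Exchanging the two actions inverts the index. So it suffices to show that each set of indices is closed under multiplication.

Let $\Omega_1$ couple $G_0,G_1$ and let $\Omega_2$ couple $G_1,G_2$, where each $G_i$ is a copy of $G$. Then $(\Omega_1\times\Omega_2)/G_1$ couples $G_0,G_2$, with fundamental domains $D_1\times D_2$ and $D_1'\times D_2'$. Thus indices multiply.

Families compose by $u^2_{\omega_2}\circ u^1_{\omega_1}$, and this preserves uniformity. In the relatively integrable case,
$$(a,b)\mapsto\int_{D_2'}d(u^2_\omega a,u^2_\omega b)\,d\mu_2$$
is a finite invariant pseudometric on $V$. There are finitely many orbits of edges, so it is at most a constant times $d(a,b)$. By Fubini's theorem, the composite family is integrable. The other direction is symmetric. ∎

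## 3. Geometry

A graph is *fine* if each edge lies in finitely many circuits (embedded cycles) of each length. We use two published facts.

**(R)** [MP; see Bo for fineness.] There is a contractible simplicial complex $X$ with vertex set $V$, the relative Rips complex, on which $G$ acts with finitely many orbits of simplices and finite edge stabilizers. Its $1$-skeleton is a fine hyperbolic graph containing the coned-off Cayley graph.

**(N)** [BDM, Theorem 4.1; DS.] Peripheral subgroups are finitely generated, undistorted and of infinite index. Bounded neighbourhoods of distinct peripheral cosets have finite intersection. The image of a quasi-isometric embedding of an NRH group into $G$ lies in the $R$-neighbourhood of a peripheral coset, where $R$ depends only on $(G,\mathcal P)$ and the embedding constants.

Neither fact restricts torsion or higher finiteness properties. From now on, $d$ is the graph metric of $X^{(1)}$, which is bi-Lipschitz to the coned-off metric. Geodesics are taken in $X^{(1)}$.

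### 3.1. Intervals

Fix an integer $\delta\ge1$ such that geodesics from $o$ to $u$ and $v$ are $\delta$-close at all times up to the Gromov product $(u|v)_o$. Call two edges *linked* if they are equal or lie on a common circuit of length at most $100\delta$. Each edge is linked to finitely many edges.

**Lemma 3.1.**

(a) *Each edge of a side of a geodesic triangle is linked to an edge of one of the other two sides.*

(b) *Let $\gamma,\gamma'$ be geodesics from $o$ to vertices $u,v$ with $d(u,v)\le1$. Their $t$-th edges are linked whenever both exist.*

*Proof.* (a) Let $e$ lie on $\gamma=[u,v]$ but not on $Q=[u,w]\cup[w,v]$. Starting from the two ends of $e$, walk away from $e$ along $\gamma$ for $5\delta$ steps, or until $\gamma$ ends. Join the two vertices reached to vertices $y_1,y_2\in Q$ by paths of length at most $\delta$, called *bridges*. At an endpoint of $\gamma$ use the trivial bridge. Then $d(y_1,y_2)\le13\delta$.

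If $y_1,y_2$ lie on a common side in $Q$, join them along it. Otherwise put
$$s=\max\{0,\ \min_i d(w,y_i)-26\delta\}\le (y_1|y_2)_w.$$
Follow both sides from the $y_i$ to the vertices at distance $s$ from $w$, taking at most $39\delta$ steps on each. Join these vertices by a third bridge of length at most $\delta$, trivial if $s=0$.

Every nontrivial bridge is at distance more than $3\delta$ from $e$. We have therefore joined the ends of $e$ by a path of length at most $91\delta$ not using $e$. Erase loops to obtain an embedded path $q$.

Suppose $q$ has no edge in $Q$. Then a subpath consisting only of bridge edges joins the two components of $\gamma\setminus e$. It has length at most $3\delta$. Since $\gamma$ is geodesic, its endpoints are within $3\delta$ of $e$, a contradiction. So $q\cup e$ is the required circuit.

(b) Assume the two edges are distinct. The geodesics are $\delta$-close at all common integer times.

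Join $\gamma(t-1)$ to $\gamma'(t-1)$ inside the closed ball $B(o,t-1)$ by going back $\delta$ steps (or to $o$), crossing over, and going forward. Join $\gamma(t)$ to $\gamma'(t)$ outside this ball by going forward $\delta$ steps, crossing over, and going back. If a geodesic ends too soon, cross from $u$ to $v$ instead.

These paths are disjoint and have length at most $3\delta$. After erasing loops, they form a circuit with the two given edges. ∎

Fix a finite set $E_0$ of representatives of the orbits of edges. For an edge $e$, let
$$J(e)=\{g\in G: e\in gE_0\}.$$
These sets are nonempty and of bounded size. There are finitely many orbits of linked pairs. Hence there is $\nu\ge1$ such that $J(e)\cup J(e')$ has $d_G$-diameter at most $\nu$ whenever $e,e'$ are linked.

Let $I(u,v)\subset G$ be the union of the $J(e)$ over all edges on geodesics from $u$ to $v$. For finite $A\subset V$, put $I(A)=\bigcup_{u,v\in A}I(u,v)$. Then $I(gA)=gI(A)$.

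Write $B_r$ for the $r$-ball about $1$ in $G$. Lemma 3.1(a), applied to triangles and to bigons, gives
$$I(u,v)\subset\big(I(u,w)\cup I(w,v)\big)B_\nu, \tag{1}$$
$$I(u,v)\subset\bigcup_{e\subset\gamma}J(e)B_\nu\quad\text{for every geodesic $\gamma$ from $u$ to $v$.}\tag{2}$$
In particular, $|I(u,v)|$ is at most a constant times $d(u,v)$.

### 3.2. A metric with summable triangles

Put $\rho_0(u,v)=2^{-d_G(1,I(u,v))/\nu}$ for $u\neq v$, and $\rho_0(u,u)=0$. By (1),
$$\rho_0(u,v)\le2\max\{\rho_0(u,w),\rho_0(w,v)\}.$$
Under this inequality, Frink's lemma [F] gives a metric $\rho$ on $V$ with $\rho_0/4\le\rho\le\rho_0$. Since $I(A)$ is finite,
$$\operatorname{diam}_\rho(gA)\to0\quad\text{as }g\to\infty\text{ in }G,\quad\text{for each finite }A\subset V. \tag{3}$$

Let $\eta>0$. If $t\subset V$ has three elements and $\rho$-diameter at least $\eta$, let $m_\eta(t)$ be the $\rho$-length of its shortest side. For all other sets $t$ of at most three elements, put $m_\eta(t)=0$.

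**Lemma 3.2.** *There is $M=M(\eta)$ such that $\sum_{g\in G}m_\eta(gt)\le M$ for every $t$.*

*Proof.* Choose a geodesic triangle on $t=\{u,v,w\}$. For an edge $e$ of this triangle, let $j(e)$ be the largest of its $d$-distances to the three sides.

Suppose $y\in[u,v]$ is within $r$ of both other sides. The triangle inequality gives $d(u,y)\le(v|w)_u+r$ and $d(v,y)\le(u|w)_v+r$. So $y$ is confined to an interval of length $2r$. Hence at most $6(j+1)$ edges have $j(e)\le j$.

If $m_\eta(g^{-1}t)\neq0$, then $d_G(g,I(t))$ is bounded in terms of $\eta$. By (2), $d_G(g,J(e))\le R$ for some edge $e$ of the triangle, where $R=R(\eta)$. Each $e$ arises from boundedly many $g$.

Let $[a,b]$ be a side at distance $j(e)$ from $e$. There is a constant $C_0$ with $d(e,e')\le d_G(J(e),J(e'))+C_0$ for all edges $e,e'$. By (2),
$$d_G(g,I(a,b))\ge j(e)-R-\nu-C_0.$$
Therefore $m_\eta(g^{-1}t)\le\rho(g^{-1}a,g^{-1}b)\le C_1 2^{-j(e)/\nu}$, with $C_1$ independent of $t$. The sum is at most a constant times $\sum_j(j+1)2^{-j/\nu}$. ∎

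### 3.3. Straightening

Chains are oriented simplicial chains over $\mathbb Q$. In particular, a simplex with a repeated vertex is zero. Write $|z|$ for the number of simplices in the support of $z$. For a set $S$, let $C_*(S)$ be the chain complex of the full simplex on $S$; it is acyclic.

Order $V$. For maps $p,q:V\to V$, the prism operator
$$\Pi_{p,q}[v_0<\dots<v_j]=\sum_i(-1)^i[pv_0,\dots,pv_i,qv_i,\dots,qv_j]$$
satisfies $\partial\Pi_{p,q}+\Pi_{p,q}\partial=q_*-p_*$.

For finite $W\subset V$ and $S\subset G$, call a chain *$W$-close to $S$* if each of its simplices lies in $gW$ for some $g\in S$.

**Lemma 3.3.** *There are an equivariant chain retraction $\theta:C_*(V)\to C_*(X)$ and finite sets $W_j\subset V$, $j\ge1$, such that $\theta A$ is $W_j$-close to $I(A)$ for every $j$-simplex $A$. Consequently, there are constants $L_j$ with*
$$|\theta A|\le L_j(1+\operatorname{diam}_d A). \tag{4}$$

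*Proof.* **Step 1: a retraction without control.** If $\dim A\ge1$, the stabilizer $G_A$ preserves the nonempty finite set $I(A)\subset G$, so it is finite.

Build an equivariant chain retraction $\theta^0$ by induction on dimension. It is the identity on $X$. For one simplex $A$ in each remaining orbit, fill $\theta^0\partial A$ in $X$. Average the filling over $G_A$, with orientation signs, and extend equivariantly.

**Step 2: controlled cones.** Let $W$ be the set of endpoints of edges linked to an edge of some simplex of $X$ that contains a member of $E_0$. It is finite, since each edge lies in finitely many simplices.

Fix $o\in V$ and geodesics $\gamma_v$ from $o$ to each vertex $v$. Put
$$p_t(v)=\gamma_v(\min\{t,d(o,v)\}),\qquad \kappa_o=\sum_{t\ge1}\Pi_{p_{t-1},p_t}.$$
The sum is finite on each simplex. By telescoping, $\partial\kappa_oz=z$ for cycles $z$ of positive dimension.

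Let $\sigma$ be a simplex of $X$ of positive dimension. Let $v_0$ be a vertex of $\sigma$ nearest to $o$, at distance $n$. Consider the $t$-th prism on $\sigma$.

- If $t\le n$, Lemma 3.1(b) shows that its vertices lie on edges linked to the $t$-th edge of $\gamma_{v_0}$.
- If $t=n+1$, its vertices lie in $\sigma$ or on the last edges of geodesics $\gamma_v$ of length $n+1$, with $v\in\sigma$. Such an edge is linked to $v_0v$, since $v_0v$ is also the last edge of a geodesic from $o$ to $v$.
- If $t>n+1$, the prism is zero.

Thus $\kappa_o\sigma$ is $W$-close to $I(\sigma\cup\{o\})$. By equivariance, $\theta^0\kappa_o\sigma$ is $W'$-close to the same set. Here $W'$ is the finite set of vertices occurring in the chains $\theta^0A$ with $A\subset W$.

**Step 3: induction.** Let $\theta$ be the identity on $X$. Let $\theta[u,v]$ be the average of the finitely many geodesic paths from $u$ to $v$, and take $W_1=W$.

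Let $A$ be a $j$-simplex not in $X$, with $j\ge2$. By induction, the cycle $z=\theta\partial A$ is $W_{j-1}$-close to $I(A)$, where $W\subset W_{j-1}$. Choose $o\in A$. Then $b=\theta^0\kappa_oz$ fills $z$ in $X$.

Let $\sigma$ occur in $z$, so $\sigma\subset gW_{j-1}$ for some $g\in I(A)$. Some geodesic $[a,a']$ with $a,a'\in A$ contains an edge of $gE_0$, and hence a vertex $y\in gW$. For $v\in\sigma$, (1) gives
$$I(o,v)\subset\big(I(o,a)\cup I(a,y)\cup I(y,v)\big)B_{2\nu}.$$
The first two intervals lie in $I(A)$. The third lies in $gI(W_{j-1})$, as does $I(\sigma)$. Hence
$$I(\sigma\cup\{o\})\subset I(A)S,\qquad\text{where } S=(\{1\}\cup I(W_{j-1}))B_{2\nu}.$$
So $b$ is $W_j$-close to $I(A)$, with $W_j=SW'\cup W$. Averaging over $G_A$ and extending equivariantly preserve this property. Simplices of $X$ have it too, because $W\subset W_j$.

Finally, $|\theta A|\le2^{|W_j|}|I(A)|$, which gives (4). ∎

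## 4. Detectors and collapsing

**Definition.** A *detector* consists of a simplicial $G$-complex $Y$ with finitely many orbits of simplices, an equivariant map $\iota:Y^0\to V$, an integer $k\ge2$, a number $\eta>0$, and a cocycle $c:C_k(V)\to\mathbb Q$, such that:

- **(D1)** $c$ vanishes on simplices of $\rho$-diameter less than $3\eta$;
- **(D2)** $c\iota_*$ is not the coboundary of a finitely supported cochain on $Y$.

**Lemma 4.1.** *If $c_0$ is a finitely supported $k$-cocycle on $X$, with $k\geq 2$, then $c=c_0\theta$ satisfies (D1) for some $\eta>0$.*

*Proof.* Stabilizers of $k$-simplices are finite. So the set $S$ of those $g$ for which $gW_k$ contains a simplex of $\operatorname{supp}c_0$ is finite. If $c(A)\ne0$, then $I(A)$ meets $S$. This gives a positive lower bound on $\operatorname{diam}_\rho A$. ∎

**Lemma 4.2.**

(a) *If $G$ is one-ended, there is a detector with $Y=X$ and $\iota=\mathrm{id}$.*

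(b) *Under the hypotheses of Theorem C, there is a detector of degree $k$ in which $Y$ is $(k-1)$-connected and $\iota(Y^0)\subset G$.*

*Proof.* Consider the augmentation sequence
$$0\to\Delta\to\mathbb QV\to\mathbb Q\to0. \tag{5}$$
For $j\ge1$, the $j$-simplices of $X$ have finite stabilizers and finitely many orbits. So $C_j(X)$ is a finitely generated projective $\mathbb QG$-module, and $\operatorname{Hom}_{\mathbb QG}(C_j(X),\mathbb QG)$ is the space of finitely supported $j$-cochains.

Since $X$ is contractible, $\cdots\to C_2(X)\to C_1(X)\to\Delta$ is a finite projective resolution. Thus, for $k\ge2$, the group $\operatorname{Ext}^{k-1}(\Delta,\mathbb QG)$ consists of the finitely supported $k$-cocycles on $X$ modulo coboundaries of finitely supported cochains.

(a) All orbits in $V$ are infinite, so (5) does not split and $H^1(G;\Delta)\neq0$. If $\Delta$ were projective, it would be a summand of some $(\mathbb QG)^n$. Then $H^1(G;\mathbb QG)\ne0$, contrary to one-endedness.

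So $\Delta$ has finite projective dimension $p\ge1$. The functor $\operatorname{Ext}^p(\Delta,-)$ is nonzero, right exact, and commutes with direct sums. Hence $\operatorname{Ext}^p(\Delta,\mathbb QG)\ne0$. Take $k=p+1$, let $c_0$ represent a nonzero class, and put $c=c_0\theta$. Since $\theta$ is a retraction, (D2) holds.

(b) Type $F_k$ provides a $k$-dimensional, $(k-1)$-connected simplicial complex $Y$ with a free cocompact $G$-action. Choose an equivariant map $\iota:Y^0\to G$. By (5) and Shapiro's lemma, the sequence
$$\operatorname{Ext}^{k-1}(\Delta,\mathbb QG)\to H^k(G;\mathbb QG)\to\prod_{P\in\mathcal P}H^k(P;\mathbb QG)$$
is exact. By hypothesis, the first map is nonzero.

The complex $C_*(Y)$ begins a free resolution of $\mathbb Q$. Up to sign, the first map is pullback along the augmentation-preserving chain map $\theta\iota_*:C_*(Y)\to C_*(X)$. So $c_0\theta\iota_*$ represents a nonzero class for some finitely supported cocycle $c_0$. This is (D2) for $c=c_0\theta$. ∎

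Fix a detector, and write $m=m_\eta$. For a chain $z\in C_k(V)$, let $T(z)$ be the set of triangular faces of simplices in its support.

**Proposition 4.3 (collapsing).** *Let $F:C_k(Y)\to C_k(V)$ and $h:C_{k-1}(Y)\to C_k(V)$ be linear maps such that $\iota_*\sigma-F\sigma-h\partial\sigma$ is a cycle for every $k$-simplex $\sigma$. Suppose that*
$$\sum_{\dim\tau=k-1}\ \sum_{t\in T(h\tau)}m(t)<\infty. \tag{6}$$
*Then the set $T=\bigcup_\sigma T(F\sigma)$ satisfies $\sum_{t\in T}m(t)\ge\eta$.*

*Proof.* Suppose not. By (6), there is a finite set $E$ of $(k-1)$-simplices such that
$$T^+=T\cup\bigcup_{\tau\notin E}T(h\tau)\quad\text{satisfies}\quad\sum_{t\in T^+}m(t)<\eta.$$

In each $t\in T^+$ of $\rho$-diameter at least $\eta$, select a shortest side. The selected sides generate an equivalence relation on $V$. Equivalent points are joined by an embedded path of selected sides, so their $\rho$-distance is less than $\eta$. Let $\pi:V\to V$ send each class to one of its members. Then $\rho(v,\pi v)<\eta$ for every $v$.

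We claim that $c\pi_*A=0$ for every $k$-simplex $A$ whose triangles all lie in $T^+$.

- If $\operatorname{diam}_\rho A<\eta$, then $\operatorname{diam}_\rho\pi A<3\eta$, and (D1) applies.
- Otherwise, since $k\ge2$, some triangle of $A$ has diameter at least $\eta$. The map $\pi$ identifies two of its vertices, so $\pi_*A=0$.

Thus $c\pi_*F=0$, and the cochain $b_1=c\pi_*h$ is supported in $E$. Since $C_*(V)$ is acyclic, $c\pi_*$ vanishes on cycles. Hence
$$c\pi_*\iota_*=b_1\partial.$$

The prism identity gives
$$c\pi_*\iota_*-c\iota_*=b_2\partial,\qquad\text{where } b_2=c\,\Pi_{\mathrm{id},\pi}\,\iota_*.$$
By (3), all but finitely many $(k-1)$-simplices $\tau$ of $Y$ have $\operatorname{diam}_\rho\iota\tau<\eta$. For these, $\iota\tau\cup\pi\iota\tau$ has diameter less than $3\eta$, so $b_2(\tau)=0$.

Therefore $c\iota_*=(b_1-b_2)\partial$ with $b_1-b_2$ finitely supported. This contradicts (D2). ∎

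## 5. The index inequality

**Theorem 5.1.** *Fix a detector, and let $M=M(\eta)$ be as in Lemma 3.2. Let $\Omega$ couple $G$ with a countable group $G'$. Let $K$ be a countable simplicial $G'$-complex with $N<\infty$ orbits of triangles. Suppose there are:*

- *a family $f_\omega:K^0\to V$;*
- *a family of augmentation-preserving chain maps $\psi_\omega:C_*(Y)\to C_*(K)$, defined in degrees at most $k$, with $\int_{D'}|\psi_\omega\sigma|\,d\mu<\infty$ for each simplex $\sigma$.*

*Then $\operatorname{ind}\Omega\le MN/\eta$.*

*Proof.* Put $F_\omega=(f_\omega)_*\psi_\omega:C_*(Y)\to C_*(V)$. Then $F_{gg'\omega}(g\sigma)=gF_\omega(\sigma)$.

Write $v*[v_0,\dots,v_j]=[v,v_0,\dots,v_j]$. Starting with $h_\omega=0$ in degree $-1$, define on $j$-simplices, for $j\le k$,
$$h_\omega\sigma=\frac1{j+1}\sum_{y\in\sigma}\iota(y)*\big(\iota_*\sigma-F_\omega\sigma-h_\omega\partial\sigma\big).$$
By induction, the expression in parentheses is a reduced cycle, and it equals $\partial h_\omega\sigma$. The maps $h_\omega$ have the same equivariance as $F_\omega$. Moreover,
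$$|h_\omega\sigma|\le(j+1)\Big(1+|\psi_\omega\sigma|+\sum_{\tau\text{ a facet of }\sigma}|h_\omega\tau|\Big).$$
So $|h_\omega\sigma|$ is integrable over $D'$ for every $\sigma$.

We check that (6) holds almost everywhere. Identify $D'$ with $\Omega/G'$, on which $G$ preserves the measure. For a $(k-1)$-simplex $\tau$, we have $h_\omega(g\tau)=g\,h_{g^{-1}\omega}(\tau)$. Hence, by Lemma 3.2,
$$
\begin{aligned}
\int_{D'}\sum_{g\in G}\ \sum_{t\in T(h_\omega(g\tau))}m(t)\,d\mu
&=\int_{D'}\sum_{t\in T(h_\omega\tau)}\ \sum_{g\in G}m(gt)\,d\mu\\
&\le M\binom{k+1}{3}\int_{D'}|h_\omega\tau|\,d\mu<\infty.
\end{aligned}
$$
Summing over the finitely many orbits of $\tau$ proves (6) for almost every $\omega$.

Every triangle in $T(F_\omega\sigma)$ is the $f_\omega$-image of a triangle of $K$. Proposition 4.3 therefore gives
$$\eta\le\sum_{t\text{ a triangle of }K}m(f_\omega t)\qquad\text{for almost every }\omega.$$
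Let $t_1,\dots,t_N$ represent the orbits of triangles. Integrating over $D'$ and using equivariance,
$$
\begin{aligned}
\eta\,\mu(D')&\le\sum_{i=1}^N\sum_{g'\in G'}\int_{D'}m(f_{g'^{-1}\omega}t_i)\,d\mu
=\sum_{i=1}^N\int_\Omega m(f_\omega t_i)\,d\mu\\
&=\sum_{i=1}^N\int_D\sum_{g\in G}m(gf_\omega t_i)\,d\mu
\le NM\mu(D).\qquad∎
\end{aligned}
$$

## 6. Proofs of the main theorems

**Proof of Theorem B.** Suppose first that $G$ has infinitely many ends. Then $0<b_1^{(2)}(G)<\infty$; see [BV]. By Gaboriau's proportionality theorem [Ga], the $\ell^2$-Betti numbers of coupled groups are proportional, with ratio given by the index. So every self-coupling has index $1$.

Otherwise $G$ is one-ended. Fix the detector of Lemma 4.2(a). Let $\Omega$ be a self-coupling with integrable families $u_\omega:V\to V'$ and $f_\omega:V'\to V$. Take $K$ to be the second copy of $X$, and put $\psi_\omega=\theta(u_\omega)_*$.

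By (4), each $|\psi_\omega\sigma|$ is integrable. Theorem 5.1 bounds $\operatorname{ind}\Omega$ by a constant independent of $\Omega$. Lemma 2.3 now gives $\operatorname{ind}\Omega=1$.

For part 1, $\phi$ sends the $H$-stabilizer of each point of $V$ into the stabilizer of a point of $V$. So a $\phi$-equivariant map $V\to V$ exists, and likewise for $\phi^{-1}$. The coupling of Example 2.1 is therefore relatively integrable. Part 2 is the case $\mathcal P=\varnothing$. ∎

**Proof of Theorem A.** Let $\Omega$ be a uniform self-coupling, with its family of quasi-isometries $u_\omega:G\to G'$. By (N), there is one constant $R$ such that, for every $\omega$ and every peripheral coset $p$, the set $u_\omega(p)$ lies in the $R$-neighbourhood of a peripheral coset $p'$.

The coset $p'$ is unique because $u_\omega(p)$ is infinite. Extend $u_\omega$ to $V\to V'$ by sending $p$ to $p'$. Uniqueness makes the extension equivariant. It is measurable because the defining condition is a countable intersection of measurable conditions.

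The extended maps send adjacent vertices of the coned-off Cayley graph to vertices at uniformly bounded distance, so they form an integrable family. The same argument applies in the other direction. Thus $\Omega$ is relatively integrable, and Theorem B applies. ∎

**Proof of Theorem C.** Fix the detector of Lemma 4.2(b). The chain modules $C_j(G)$ of the full simplex on $G$ are projective, and $Y$ is $(k-1)$-connected. So there is an equivariant augmentation-preserving chain map $\theta_Y:C_*(G)\to C_*(Y)$ in degrees at most $k$.

Let $\Omega$ be a uniform self-coupling, with families of quasi-isometries $u_\omega:G\to G'$ and $v_\omega:G'\to G$. Take $K$ to be the second copy of $Y$, and put
$$f_\omega=v_\omega\circ\iota,\qquad\psi_\omega=\theta_Y(u_\omega)_*\iota_*.$$
For fixed $\sigma$, the sets $u_\omega\iota(\sigma)$ have bounded word diameter. They therefore lie in finitely many orbits, so $|\psi_\omega\sigma|$ is bounded. Theorem 5.1 bounds $\operatorname{ind}\Omega$ independently of $\Omega$, and Lemma 2.3 finishes the proof. ∎

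**Proof of Theorem D.** We may assume that $K$ has $N<\infty$ orbits of triangles. Fix the detector of Lemma 4.2(a). Apply Example 2.1 with $G'=H$ and $\phi=\mathrm{id}_H$ to obtain a coupling of index $[G:H]$.

The hypotheses on stabilizers give $H$-maps $K^0\to V$ and $V\to K^0$. The modules $C_j(X)$ are $\mathbb QH$-projective for $j\ge1$, and $K$ is $\mathbb Q$-acyclic. So the second map extends to an $H$-equivariant chain map $C_*(X)\to C_*(K)$.

These maps give the families required in Theorem 5.1, and integrability is automatic because $D'$ is finite. Hence $N\ge(\eta/M)[G:H]$. ∎

## 7. Acylindrical hyperbolicity does not suffice

**Proposition 7.1.** *There is an acylindrically hyperbolic group of type F that is isomorphic to one of its subgroups of index $2$.*

*Proof.* Let $B=\langle a,t\mid tat^{-1}=a^2\rangle$ and $N=B*\langle z\rangle$. Let $\alpha\in\operatorname{Aut}N$ fix $B$ pointwise and send $z$ to $za$. Let $\beta\in\operatorname{Aut}N$ fix $z$ and act on $B$ as conjugation by $t$. Then $\beta\alpha\beta^{-1}=\alpha^2$. So $L=N\rtimes_\alpha\langle s\rangle$ is isomorphic to its index $2$ subgroup $N\rtimes\langle s^2\rangle$.

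Rewriting the presentation gives
$$L=\langle B\times\langle s\rangle,\ z\mid z^{-1}sz=as\rangle.$$
This is an HNN extension of a group of type F over infinite cyclic subgroups, so it is of type F. Both associated subgroups are proper in the base, and
$$\langle as\rangle\cap t\langle as\rangle t^{-1}=\langle as\rangle\cap\langle a^2s\rangle=1.$$
An HNN extension with proper associated subgroups, one of which meets a conjugate of itself in a finite group, is acylindrically hyperbolic [MO, Corollary 2.3]. ∎

## References

- [BFS] U. Bader, A. Furman, R. Sauer, *Integrable measure equivalence and rigidity of hyperbolic lattices*, Invent. Math. 194 (2013).
- [BDM] J. Behrstock, C. Druţu, L. Mosher, *Thick metric spaces, relative hyperbolicity, and quasi-isometric rigidity*, Math. Ann. 344 (2009).
- [BV] M. Bekka, A. Valette, *Group cohomology, harmonic functions and the first $L^2$-Betti number*, Potential Anal. 6 (1997).
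- [Bo] B. Bowditch, *Relatively hyperbolic groups*, Internat. J. Algebra Comput. 22 (2012).
- [D] F. Dahmani, *Combination of convergence groups*, Geom. Topol. 7 (2003).
- [DS] C. Druţu, M. Sapir, *Tree-graded spaces and asymptotic cones of groups*, Topology 44 (2005).
- [F] A. H. Frink, *Distance functions and the metrization problem*, Bull. Amer. Math. Soc. 43 (1937).
- [Ga] D. Gaboriau, *Invariants $\ell^2$ de relations d'équivalence et de groupes*, Publ. Math. IHÉS 95 (2002).
- [L] N. Lazarovich, *Finite index rigidity of hyperbolic groups*, arXiv:2302.04484.
- [LRS] N. Lazarovich, G. Rahamim, A. Sisto, *Finite index rigidity of relatively hyperbolic groups*, arXiv preprint, September 2025.
- [MP] E. Martínez-Pedroza, P. Przytycki, *Dismantlable classifying space for the family of parabolic subgroups of a relatively hyperbolic group*, J. Inst. Math. Jussieu 18 (2019).
- [MO] A. Minasyan, D. Osin, *Acylindrical hyperbolicity of groups acting on trees*, Math. Ann. 362 (2015).
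- [St] R. Strebel, *A remark on subgroups of infinite index in Poincaré duality groups*, Comment. Math. Helv. 52 (1977).
- [Sy] M. Sykiotis, *Complexity volumes of splittable groups*, J. Algebra 503 (2018).
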